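\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{org}{Organization}
\newtheorem*{conv}{Conventions and notation}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
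\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\oY}{\overline{\mathfrak{Y}}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\ind}{\mathsf{ind}}

\title[Hard Lefschetz for quotient-closed subcategories]
{A hard Lefschetz theorem for\\ quotient-closed subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(A\) be a representation-finite algebra over an algebraically closed
field, with \(N\) indecomposable modules, and let \(b_i\) count the
quotient-closed subcategories of \(\modu A\) that omit exactly \(i\) of them.
We prove that \(b_i\leq b_j\) whenever \(i\leq j\leq N-i\). To do so we attach
to \(A\) an \(N\)-dimensional projective variety with one rational cell for
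each quotient-closed subcategory. For representation-directed algebras, a
theorem of Enomoto shows that a Kac--Moody Schubert variety has this property.
In general the Auslander--Reiten quiver has oriented cycles, and our variety
is a space of Frobenius-twisted conjugacy classes in a Kac--Moody group built
from the indecomposable modules and the almost split sequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over the path algebra of a Dynkin quiver, quotient-closed subcategories are
indexed by the Weyl group, and length counts the omitted indecomposable
modules \cite{ORT}. These subcategories are therefore enumerated by the Betti
numbers of a flag variety. For a representation-directed algebra, Enomoto
\cite{En} replaced the Weyl group by a lower Bruhat interval, and so,
implicitly, the flag variety by a Schubert variety. His construction reads the
Auslander--Reiten quiver as a finite word. This is impossible when the quiver
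has an oriented cycle, as it does for every nonsemisimple
representation-finite algebra that is local or self-injective. We show that a
projective variety nevertheless exists for every representation-finite
algebra, and we deduce inequalities for the number of subcategories.

Let \(A\) be a representation-finite algebra over an algebraically closed field
\(k\). Put \(V=\ind A\) and \(N=|V|\).

\begin{definition}
A subset \(D\subseteq V\) is \emph{admissible} if the additive closure
\(\CC_D\) of \(V\setminus D\) is closed under factor modules. We write
\(b_i(A)\) for the number of admissible sets with \(i\) elements.
\end{definition}

In the notation of \cite{En}, one has
\(b_i(A)=|\LL_{\rm quot}^{N-i}(A)|\). Our main result says that this sequence
is top-heavy.

\begin{theoremi}\label{thm:A}
For every representation-finite algebra \(A\) over an algebraically closed
field,
\[
 b_i(A)\leq b_j(A)\qquad\text{whenever }0\leq i\leq j\leq N-i.
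\]
The same inequalities hold for submodule-closed subcategories.
\end{theoremi}

Thus \(b_0\leq b_1\leq\dots\leq b_{\lceil N/2\rceil}\), and for \(i\leq N/2\)
at least as many quotient-closed subcategories contain exactly \(i\)
indecomposables as omit exactly \(i\). In particular, a quotient-closed
subcategory contains on average at most half of the indecomposable modules,
with equality exactly when \((b_i)\) is palindromic.

The inequalities can be strict. For the commutative square one has \(N=11\),
and the formulas in \cite[Sections~3.2 and~6.1]{En} give \(b_2=9\) and
\(b_9=10\). They also do not follow from the convex-geometric structure found
in \cite{En}: the order ideals of a poset with one minimal and two maximal
elements form a convex geometry that violates them.

For representation-directed algebras, Theorem~\ref{thm:A} follows by combining
\cite[Section~7]{En} with the theorem of Bj\"orner--Ekedahl on Bruhat
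intervals \cite{BE}. For Nakayama algebras and algebras with radical square
zero, it follows from the closed formulas in \cite[Section~4]{En}. We know of
no earlier result for general \(A\). The equidistribution conjecture of
\cite{En} compares two families at one size, whereas Theorem~\ref{thm:A}
compares different sizes within one family. We make no use of that conjecture.

Theorem~\ref{thm:A} is a consequence of the following geometric statement. Fix
an odd prime \(p\), unrelated to \(k\), and a prime \(l\neq p\). Put
\(\FF=\overline{\FF}_p\).

\begin{theoremi}\label{thm:B}
There is an irreducible projective variety \(\XX\) of dimension \(N\) over
\(\FF\), partitioned into locally closed subvarieties \(\XX_D\) indexed by the
admissible sets, with the following properties.
\begin{enumerate}
\item The union of the \(\XX_D\) with \(|D|\leq i\) is closed for every \(i\).
\item Each \(\XX_D\) receives a finite surjective morphism from
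\(\mathbb A^{|D|}\) which induces an isomorphism on \(H_c^*(-,\QQ_l)\).
\item The odd cohomology of \(\XX\) vanishes, and
\(\dim H^{2i}(\XX,\QQ_l)=b_i(A)\).
\item For a hyperplane class \(\eta\) and \(i\leq j\leq N-i\), the map
\(\eta^{j-i}\colon H^{2i}(\XX,\QQ_l)\to H^{2j}(\XX,\QQ_l)\) is injective.
\end{enumerate}
\end{theoremi}

We outline the construction. Take the graph with one vertex for each
indecomposable module and one for each almost split sequence, and join each
sequence to the summands of its middle term. A square root of \(\tau\) acts on
this graph as a partial automorphism. It defines a homomorphism \(\psi\) from a
parabolic subgroup \(Q\) of the associated Kac--Moody group \(G\) to \(G\).
Let \(P\) be the parabolic subgroup given by the module vertices, and let \(F\)
be a large power of Frobenius. The points of \(\XX\) are the orbits of
\[
 h\cdot g=\psi(F^{-1}h)\,g\,h^{-1}\qquad(h\in Q)
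\]
that meet \(P\). The group \(Q\) can be of infinite type, so the main
difficulty is to show that this set is a projective variety. We first divide
\(P\) by a Borel subgroup, which gives a substitute for a Bott--Samelson
variety. We then contract it along a line bundle determined by the projective
modules. The positivity needed for the contraction comes from quotient
closure.

Several ideas are borrowed. The use of sorted words comes from
\cite{Ar,ORT,En}, and the use of additive functions from \cite{Iy,En}. Twisted
conjugation by a parabolic subgroup, and its analysis by repeated projection,
go back to B\'edard and Lusztig; see \cite{Lu,PWZ}. Periodic reduced words
appear as straight elements in \cite{He}. Our boundary sections are
group-theoretic Hasse invariants in the style of \cite{GK}. The contraction
adapts the methods of Keel \cite{Ke} and Bhatt--Scholze \cite{BS}, and the last
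step is the argument of \cite{BE}.

\begin{org}
Section~\ref{sec:words} describes admissible sets in terms of a Coxeter group.
Section~\ref{sec:twisted} constructs the quotient by the Borel subgroup.
Section~\ref{sec:normal} finds normal forms for the action of \(Q\).
Section~\ref{sec:contraction} carries out the contraction and proves
Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{org}

\begin{conv}
We write \(\Gamma\) for the Auslander--Reiten quiver of \(A\); it has no
multiple arrows. The sets of projective and injective vertices are \(\PP\) and
\(\II\). The source of the minimal right almost split map to \(X\) is
\(\theta X\), and \(\tau X=0\) for \(X\in\PP\).

In a Coxeter group, \(\leq\) is the Bruhat order and \(*\) is the Demazure
product. For a set \(J\) of generators, we write \(v=v^Jv_J\), where
\(v_J\in W_J\) and \(v^J\in W^J\) is minimal in \(vW_J\). The map
\(v\mapsto v^J\) preserves \(\leq\). The roots of \(W_J\) inverted by \(v\) are
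those inverted by \(v_J\).
\end{conv}

\section{Admissible sets as periodic sorted words}\label{sec:words}

In this section we encode admissible sets in a Coxeter group of finite rank
equipped with a partial automorphism.

\subsection{The graded cover and a numerical test}

Let \(\wh\Gamma\) be the translation quiver with vertex set \(V\times\ZZ\), with
an arrow \((Y,n+1)\to(X,n)\) for each arrow \(Y\to X\), and with
\(\tau(X,n)=(\tau X,n+2)\). We call \((X,n)\) a \emph{position} of \emph{time}
\(n\), and put \(\sigma(X,n)=(X,n+1)\).

A covering of \(\Gamma\) is the Auslander--Reiten quiver of a locally
representation-finite \(k\)-category \cite[Section~2]{BG}. Fix such a category
\(\wh A\) for \(\wh\Gamma\). For positions \(a\neq b\), a nonzero map
\(a\to b\) exists only if \(a\) has larger time than \(b\). Admissible sets of
positions are defined as for \(A\).

Work in \(\modu A\) or \(\modu\wh A\), and put
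\(\kappa_X=[X]-[\theta X]+[\tau X]\) in the split Grothendieck group. Let
\(0\to L\to M\to Y\) be exact, and let \(\mathcal F\) be the cokernel of
\(\Hom(-,M)\to\Hom(-,Y)\). Computing the Euler characteristic of
\(\mathcal F\) from its composition factors gives
\begin{equation}\label{eq:euler}
 [Y]-[M]+[L]=\sum_X\dim\mathcal F(X)\,\kappa_X .
\end{equation}

\begin{lemma}\label{lem:test}
Let \(D\) be a set of indecomposables, and let \(tX\) be the trace of
\(\CC_D\) in \(X\).
\begin{enumerate}
\item If \(D\) is admissible, then \(\chi(X)=\dim X/tX\) is positive on \(D\)
and zero on \(\CC_D\), and \(\chi(\kappa_X)=0\) for all nonprojective
\(X\in D\).
\item Suppose that for each \(Y\in D\) there is a function \(\chi\geq0\),
additive on direct sums and zero on \(\CC_D\), such that \(\chi(Y)>0\) and
\(\chi(\kappa_X)\leq0\) for all nonprojective \(X\in D\) with
\(\Hom(X,Y)\neq0\). Then \(D\) is admissible.
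\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let \(X\in D\) be nonprojective. For \(M\in\CC_D\), the functor
\(\Hom(M,-)\) is exact on the almost split sequence ending at \(X\), and
\(\Hom(M,Z)=\Hom(M,tZ)\) for all \(Z\). Traces lie in \(\CC_D\), so
\(0\to t\tau X\to t\theta X\to tX\to0\) is split exact. Now take dimensions.

(2) Otherwise some \(Y\in D\) has a surjective right \(\CC_D\)-approximation
\(M\to Y\), with kernel \(L\). The functor \(\mathcal F\) vanishes on
\(\CC_D\) and on projectives. Applying \(\chi\) to \eqref{eq:euler} gives
\(\chi(Y)+\chi(L)\leq0\), a contradiction.
\end{proof}

\subsection{Sorted sets}

Consider a finite word in the generators of a Coxeter group, with letter
\(s_a\) at position \(a\). Write \(v_E\) for the product of the subword on a set
\(E\) of positions. We call \(E\) \emph{sorted} if, for every position \(a\),
the \(E\)-subword strictly before \(a\), followed by \(s_a\), is reduced.

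To \emph{sort} an element \(v\), scan the word from right to left. Whenever the
current letter is a right descent of the current element, select its position
and multiply the element by it. If \(v\) is the product of a reduced subword,
the procedure ends at \(1\), by the lifting property. A sorted set \(E\) is
exactly what is selected when \(v_E\) is sorted. This is the mirror image of
the procedure in \cite{Ar}.

\begin{lemma}\label{lem:persist}
Let \(E_0\subseteq E\), where \(E_0\) is sorted and the \(E\)-subword is
reduced. Then sorting \(v_E\) selects every position of \(E_0\).
\end{lemma}

\begin{proof}
We induct on the length of the word. Let \(a\) be its last position. If
\(a\in E\), or if \(s_a\) is not a right descent of \(v_E\), then \(a\) is
selected exactly when \(a\in E\). We delete \(a\) and apply the induction
hypothesis.

Otherwise \(v_Es_a=v_{E\setminus\{y\}}\) for some \(y\in E\), and it suffices
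to show that \(y\notin E_0\). Let \(E'\) and \(E'_0\) be the parts of \(E\) and
\(E_0\) from position \(y\) on. Then \(v_{E'}=v_{E'\setminus\{y\}}s_a\) has a
reduced expression in the positions after \(y\). So does
\(v_{E'_0}\leq v_{E'}\). Sorting \(v_{E'_0}\) therefore ends before it reaches
\(y\). Since \(E'_0\) is sorted, \(y\notin E_0\).
\end{proof}

The \emph{label} of a position of \(\wh\Gamma\) is its \(\tau\)-orbit. Join two
labels if some arrow connects them, and let \(\wh W\) be the simply-laced
Coxeter group of the resulting graph. We write \(s_a\) and \(\alpha_a\) for the
generator and the simple root at the label of \(a\).

Positions of equal time have distinct labels, which are nonadjacent by parity.
If \(a\) has time one more than \(b\), their labels are adjacent if and only if
there is an arrow \(a\to b\). Indeed, the meshes move an arrow between two
orbits one time step at a time, as long as both orbits continue.

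List the positions by increasing time. A set of positions is \emph{sorted} if
it is sorted in every finite interval of time. For \(D\subseteq V\), put
\(\wh D=D\times\ZZ\).

\begin{proposition}\label{prop:sorted}
The following statements hold.
\begin{enumerate}
\item A set \(E\) of positions is admissible if and only if it is sorted.
\item A set \(D\subseteq V\) is admissible if and only if \(\wh D\) is sorted.
\item If \(D\) is admissible, every element of \(\wh D\) lies in a finite
sorted subset of \(\wh D\).
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix an integer \(n_0\) and discard the positions of smaller time. Let
\(\beta_a\) be the image of \(\alpha_a\) under the product of the
\(E\)-subword before \(a\). Then \(E\) is sorted if and only if all \(\beta_a\)
are positive, for every \(n_0\). Telescoping gives
\(\beta_a=\alpha_a-\sum_b\langle\alpha_a,\alpha_b^\vee\rangle\beta_b\), summed
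over the earlier \(b\in E\). Comparing with the same formula for
\(\tau^{-1}a\), we obtain
\begin{equation}\label{eq:rec}
 \beta_a=c_a+\sum_{a\to b,\ b\in E}\beta_b-[\tau^{-1}a\in E]\,\beta_{\tau^{-1}a},
\end{equation}
where terms at discarded or nonexistent positions are zero. If \(\tau^{-1}a\)
is present, then \(c_a=0\) when \(\tau^{-1}a\in E\), and
\(c_a=\beta_{\tau^{-1}a}\) when \(\tau^{-1}a\notin E\). If it is absent, then
\(c_a\) is \(\alpha_a\) plus a sum of earlier roots \(\beta_b\).

Suppose that \(E\) is sorted, and let \(Y\in E\). Take \(n_0\) to be the time of
\(Y\). Let \(\chi(a)\) be the height of \(\beta_a\) if \(a\in E\) is not
discarded, and zero otherwise. For a nonprojective \(X\in E\) of time at least
\(n_0\), equation \eqref{eq:rec} at \(\tau X\) reads
\(\beta_{\tau X}+\beta_X=\sum_{b\to X,\,b\in E}\beta_b\). Hence
\(\chi(\kappa_X)\leq0\), and Lemma~\ref{lem:test}(2) applies.

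Conversely, suppose that \(E\) is admissible. Let \(\mu(-,b)\) be the solution
of the recursion \eqref{eq:rec}, with \(c_a\) replaced by \(\delta_{a,b}\), that
vanishes before the time of \(b\). Then
\(\beta_a=\sum_b\mu(a,b)c_b\). If \(b\notin E\), then
\(\mu(a,b)=\delta_{a,b}\). If \(b\in E\), apply \eqref{eq:euler} to the
inclusion \(tb\to b\) and compare coefficients of \([a]\). This gives
\begin{equation}\label{eq:mu}
 \mu(a,b)=
 \begin{cases}
 \dim\bigl(\Hom(a,b)/\Hom(a,tb)\bigr),&a\in E,\\
 \text{the multiplicity of \(a\) in \(tb\)},&a\notin E.
 \end{cases}
\end{equation}
Thus \(\mu\geq0\). By induction on time, all \(c_a\) and all \(\beta_a\) are
nonnegative combinations of simple roots.

(2) If \(D\) is admissible, pull back the function of
Lemma~\ref{lem:test}(1) to \(\wh\Gamma\). Lemma~\ref{lem:test}(2) shows that
\(\wh D\) is admissible. Conversely, let \(\wh D\) be admissible. By
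\eqref{eq:mu}, for \(b\in\wh D\) the number \(\dim b/tb\) is the sum of
\(\mu(a,b)\) over the projective \(a\in\wh D\). The recursion for \(\mu\) is
\(\sigma\)-invariant, so this function descends to \(\Gamma\), and
Lemma~\ref{lem:test} shows that \(D\) is admissible. Now use (1).

(3) For \(b\in\wh D\), choose an object \(e\) of \(\wh A\) at which \(b/tb\) is
nonzero. The set of positions \(a\) with \((a/ta)(e)\neq0\) contains \(b\) and
lies in \(\wh D\). It is finite because \(\wh A\) is locally
representation-finite. It is admissible because \(a\mapsto a/ta\) is additive
and preserves surjections.
\end{proof}

\subsection{A finite graph with a partial automorphism}

\begin{construction}
Let \(J_n\) be the set of labels that occur at some time greater than \(n\).
Let \(S\) be the set of labels that occur both at a time \(\leq0\) and at a time
\(\geq0\). It consists of the labels of the \((X,0)\), which we identify with
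the elements of \(V\), and the labels \(X'\) of the \((X,-1)\) for nonprojective
\(X\). The edges within \(S\) join \(X'\) to the summands of \(\theta X\). Put
\[
 W=\wh W_S,\qquad S_0=S\setminus\PP=S\cap J_0,\qquad S_1=S\setminus\II.
\]
The map \(\sigma^{-1}\) restricts to an isomorphism of graphs
\[
 \psi\colon S_0\longrightarrow S_1,\qquad \psi(X)=X',\quad \psi(X')=\tau X.
\]
We also write \(\psi\) for the induced isomorphism \(W_{S_0}\to W_{S_1}\). For
\(D\subseteq V\), let \(s_D\) be the product of the commuting generators in
\(D\).
\end{construction}

Fix \(m\) such that \(m\) iterations of \(J\mapsto\psi(J\cap S_0)\) send \(S\) to
the set \(S_{\rm per}\) of labels of \(\tau\)-periodic modules. The group
\(W_{S_{\rm per}}\) is finite, by the argument of \cite{HPR}. Namely, the
average length along a \(\tau\)-orbit is a subadditive function on the graph
\(S_{\rm per}\). It is not additive on any component, since every component of
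\(\Gamma\) contains a projective. So all components are Dynkin.

Deleting the letters outside \(S_0\) defines an order-preserving homomorphism
\(r\colon(W,*)\to(W_{S_0},*)\). If \(z\in W_{S_0}\) and \(z\leq w\), then
\(z\leq r(w)\). Put
\[
 \Theta(z)=r\bigl(s_V*\psi(z)*s_V\bigr)\qquad(z\in W_{S_0}).
\]
The map \(\Theta\) preserves the order. The element \(\Theta^m(z)\) is the
Demazure product of \((r\psi)^m(z)\in W_{S_{\rm per}}\) with two fixed elements.
Hence there is \(z_0\in W_{S_0}\) such that
\begin{equation}\label{eq:bound}
 \Theta^n(z)\leq z_0\qquad(n\geq m,\ z\in W_{S_0}).
\end{equation}

\begin{definition}
A pair \((u,x)\in W^{S_0}\times W_{S_0}\) is a \emph{sorted pair of type}
\(D\subseteq V\) if
\[
 \psi(x)\in W^V\qquad\text{and}\qquad ux=\psi(x)s_D.
\]
In this case \(\ell(u)=|D|\).
\end{definition}

\begin{proposition}\label{prop:pairs}
The following statements hold.
\begin{enumerate}
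\item Let \(D\) be admissible, and put \(x_0=1\) and
\(x_{n+1}=(\psi(x_n)s_D)_{S_0}\). Then \(\psi(x_n)\in W^V\) for all \(n\). The
sequence is eventually constant, and its limit belongs to a sorted pair of
type \(D\).
\item Let \(u\in W^{S_0}\), and suppose that \((ux)^V\leq\psi(x)\) for some
\(x\in W_{S_0}\). Then \(y_0=1\) and \(\psi(y_{n+1})=(uy_n)^V\) define an
eventually constant sequence. Its limit \(y\) gives a sorted pair \((u,y)\).
\item If \((u,x)\) is a sorted pair of type \(D\), then \(D\) is admissible and
is determined by \(u\).
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let \(v_n\) be the product of the \(\wh D\)-subword in the times
\(1-n,\dots,0\), so that \(v_{n+1}=\sigma^{-1}(v_n)s_D\). Since
\(V\subseteq J_{-1}\) and \(J_0\subseteq J_{-1}\), induction gives
\begin{equation}\label{eq:xn}
 x_n=(v_n)_{J_0}.
\end{equation}
By Proposition~\ref{prop:sorted}(2), no element of \(V\) is a right descent of
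\(\sigma^{-1}(v_n)\). Hence \(\psi(x_n)\in W^V\). As \(v_n\) is a suffix of
\(v_{n+1}\), the element \(x_n\) is a suffix of \(x_{n+1}\). Finally,
\(x_{n+1}\leq\Theta(x_n)\), so the sequence is bounded by \eqref{eq:bound}. For
its limit \(x\), take \(u=(\psi(x)s_D)^{S_0}\).

(2) For \(y\leq x\) one has \((uy)^V\leq(ux)^V\leq\psi(x)\). Thus
\(y\mapsto\psi^{-1}((uy)^V)\) is an order-preserving self-map of the finite
interval \([1,x]\). The iterates of \(1\) increase to a fixed point.

(3) Put \(u_j=\sigma^j(u)\). The defining relation gives
\begin{equation}\label{eq:unroll}
 v:=\sigma^{-1}(x)\,s_D\,\sigma(s_D)\cdots\sigma^n(s_D)
 =u_0u_1\cdots u_n\,\sigma^n(x).
\end{equation}
Since \(u_j\in\wh W_{J_{j-1}}\cap\wh W^{J_j}\), lengths add on the right. They
therefore add on the left, and \(v_{J_n}=\sigma^n(x)\). As
\(\psi(x)\in W^V\), no label occurring at time \(n+1\) is a right descent of
\(v\). Hence \(\wh D\) is sorted, and \(D\) is admissible.

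Let \(D'\) be the type of the pair \((u,y)\) from (2), which depends only on
\(u\). Since \(|D|=|D'|\), it remains to prove \(D\subseteq D'\). Let
\(X\in D\). By Proposition~\ref{prop:sorted}(3), the position \((X,0)\) lies in
a finite sorted set \(E_0\subseteq\wh D\). We may discard the negative times
from \(E_0\). Choose \(n\) larger than all times in \(E_0\) and such that
\(y_n=y\).

Form the word consisting of a reduced word for \(\sigma^{-1}(x)\), all
positions of times \(0,\dots,n\), and a reduced word for \(\sigma^n(x)\). The
set \(E_0\) is sorted in this word, because each label in the last part lies in
\(J_n\) and so occurs in \(\wh\Gamma\) after time \(n\). By \eqref{eq:unroll},
\(E_0\) is contained in a reduced subword for \(v\). By
Lemma~\ref{lem:persist}, sorting \(v\) selects \((X,0)\).

On the other hand, sorting \(v\) first selects the whole last part and leaves
\(u_0\cdots u_n\). After \(j\) further time steps it leaves
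\(u_0\cdots u_{n-j}\,\sigma^{n-j}(y_j)\). At time \(0\) it therefore selects
exactly \(D'\). Hence \(X\in D'\).
\end{proof}

\begin{example}
Let \(A=k[\varepsilon]/(\varepsilon^2)\), with simple module \(X\). Then
\(S=\{A,X,X'\}\), the only edge joins \(A\) and \(X'\), and \(\psi\) exchanges
\(X\) and \(X'\). The admissible sets \(\varnothing\), \(\{A\}\) and \(\{A,X\}\)
have the sorted pairs \((1,1)\), \((s_A,1)\) and \((s_{X'}s_A,s_X)\).
\end{example}

\section{Twisted conjugation in a Kac--Moody group}\label{sec:twisted}

In this section we define the twisted action and show that the quotient by the
Borel subgroup is projective.

From now on, points are \(\FF\)-points. The terms \emph{regular function} and
\emph{morphism} refer to perfections, so a function is regular if some
\(p\)-power of it is regular in the usual sense. Passing to perfections changes
neither the topology nor \'etale cohomology. We use the following descent
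property.
\begin{itemize}
\item[(D)] If \(Z'\to Z\) is a proper surjective morphism of varieties, then a
function on \(Z\) whose pullback to \(Z'\) is regular is itself regular.
\end{itemize}
Indeed, its graph is closed, and is proper and bijective over \(Z\). The
projection from the graph is therefore a universal homeomorphism.

\subsection{The group and a finite-dimensional quotient}

Let \((c_{ij})\) be the Cartan matrix of the graph \(S\). Let \(T\) be the split
torus whose character lattice has the basis \(\{\omega_i,\alpha_i\mid i\in S\}\).
Define coroots by \(\langle\omega_i,\alpha_j^\vee\rangle=\delta_{ij}\) and
\(\langle\alpha_i,\alpha_j^\vee\rangle=c_{ij}\). Let \(G\) be Mathieu's complete
Kac--Moody group of this root datum. We use the following standard properties;
see \cite[Section~3]{Ro} and \cite[Chapter~8]{Ma}.

The group \(G\) is defined over \(\FF_p\) and has a \(BN\)-pair with Weyl group
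\(W\). Its Schubert varieties are projective. One has \(B=T\ltimes U\), where
\(U\) is the limit of the unipotent groups \(U/U_n\), and \(U_n\) corresponds to
the roots of height at least \(n\). Each standard parabolic subgroup \(P_J\)
projects onto its Levi factor \(L_J\), which is the group of the subdatum on
\(J\). It is pro-algebraic if \(W_J\) is finite. The root group
\(U_{-\alpha_i}\) centralizes \(L_J\cap U\) for \(i\notin J\). Morphisms of root
data induce homomorphisms of groups.

Put \(P=P_V\) and \(Q=P_{S_0}\). For \(D\subseteq V\), put
\[
 P_D^\circ=Bs_DB,\qquad \partial P_D=P_D\setminus P_D^\circ.
\]
Thus \(P_D/B\cong(\mathbb P^1)^{|D|}\), and \(\partial P_D\) is the union of the
\(P_{D'}\) with \(D'\subsetneq D\). A construction involving \(P\) and finitely
many Schubert varieties takes place on a finite-dimensional quotient of \(P\).
We apply statements about varieties to such a quotient without comment.

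\begin{construction}
Define an endomorphism \(\psi\) of \(T\) by
\[
 \psi^*\omega_{\psi i}=\omega_i,\quad \psi^*\alpha_{\psi i}=\alpha_i\quad(i\in S_0),
 \qquad
 \psi^*\omega_j=0,\quad \psi^*\alpha_j=\sum_{i\in S_0}c_{j,\psi i}\,\omega_i\quad(j\in\II).
\]
Then \(\psi_*\alpha_i^\vee=\alpha_{\psi i}^\vee\) for \(i\in S_0\), so \(\psi\) is
a morphism between the root data on \(S_0\) and \(S_1\). We obtain a
homomorphism
\[
 \psi\colon Q\longrightarrow L_{S_0}\longrightarrow L_{S_1}\subseteq G.
\]
It maps \(B\) into \(B\) and induces an isomorphism \(Q/B\to P_{S_1}/B\).

Let \(q\) be a power of \(p\), let \(F\) be the \(q\)-Frobenius, and put
\(\Psi=\psi F^{-1}\). The group \(Q\) acts on \(G\) by
\[
 h\cdot g=\Psi(h)\,g\,h^{-1}.
\]
The subgroup \(B\) preserves each \(P_D^\circ\). We call two elements
\emph{isogenous} if they lie in the same \(Q\)-orbit.
\end{construction}

\begin{lemma}\label{lem:truncate}
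There is a closed subgroup \(M\subseteq U\) of finite codimension, defined over
\(\FF_p\) and normal in \(P\), such that \(\psi(M)\subseteq M\) and, for every
\(q\), each coset \(gM\subseteq P\) lies in a single \(B\)-orbit.
\end{lemma}

\begin{proof}
Let \(M(J,n)\) be the closed normal subgroup of \(B\) generated by
\(L_J\cap U_n\). Then \(\psi\) maps \(M(J,n)\) into \(M(\psi(J\cap S_0),n)\).

We claim that, given \(n'\), all \(P\)-conjugates of \(M(J,n)\) lie in
\(M(J,n')\) when \(n\) is large. Put \(U^-=\prod_{X\in V}U_{-\alpha_X}\). Its
factors with \(X\notin J\) centralize \(L_J\cap U_n\), and the others lie in the
pro-algebraic group \(L_J\cap P\). For large \(n\), conjugation by \(U^-\)
therefore maps \(L_J\cap U_n\) into \(L_J\cap U_{n'}\). The claim follows
because \(U^-B\) is dense in \(P\).

Since \(W_{S_{\rm per}}\) is finite, \(M(S_{\rm per},n')=1\) for large \(n'\).
So the following holds for large \(n\). Starting from \(U_n=M(S,n)\), any
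sequence of \(P\)-conjugations and applications of \(\psi\) stays inside \(U\),
and gives \(1\) once \(\psi\) has been applied \(m\) times. Let \(M\) be the
closed subgroup generated by all elements obtained in this way.

For \(g\in P\), the endomorphism \(\varphi(h)=g^{-1}\Psi(h)g\) of \(M\) satisfies
\(\varphi^m(M)=1\). Given \(v\in M\), put
\(h=v^{-1}\varphi(v^{-1})\cdots\varphi^{m-1}(v^{-1})\). Then
\(h=v^{-1}\varphi(h)\), which says that \(h\cdot g=gv\).
\end{proof}

\subsection{Sections that vanish exactly on the boundary}

A function \(f\) on a \(B\)-stable subset of \(P\) has \emph{weight} \(\mu\) if
\(f(b\cdot g)=\mu(b)^{-1}f(g)\) for all \(b\in B\). Put
\[
 \omega=\sum_{X\in V}\omega_X,\qquad \lambda=\sum_{X\in\PP}\omega_X.
\]
The character \(\lambda\) vanishes on the coroots in \(S_0\), so it extends to a
character of \(Q\).

\begin{lemma}\label{lem:hasse}
Let \(q\) be sufficiently large. Let \(\mu=\omega\) and let \(D\) be arbitrary,
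or let \(\mu=\lambda\) and let \(D\) be admissible. Then \(P_D\) carries a
regular function whose weight is a positive multiple of \(\mu\) and whose zero
set is \(\partial P_D\).
\end{lemma}

\begin{proof}
Let \(\nu\) be a character with \(\langle\nu,\alpha_X^\vee\rangle>0\) for all
\(X\in D\). The formula \(f(b\dot s_Db')=(s_D\nu)(b)\,\nu(b')\) defines a regular
function on \(P_D\) with zero set \(\partial P_D\). It is a character times a
product of powers of the lower left entries of the \(SL_2\)-factors. Its weight
is \((1-q^{-1}\psi^*s_D)\nu\). We therefore take a multiple of the rational
character
\[
 \nu=(1-q^{-1}\psi^*s_D)^{-1}\mu,\qquad
 \langle\nu,\alpha_X^\vee\rangle=\sum_{n\geq0}q^{-n}\langle\mu,\xi_n\rangle,
 \quad \xi_n=(s_D\psi_*)^n\alpha_X^\vee .
\]
For large \(q\), it suffices that the first nonzero term of this series be
positive. For \(\mu=\omega\), the first term is \(1\).

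Let \(\mu=\lambda\), and let \(v_n\) be as in the proof of
Proposition~\ref{prop:pairs}(1). If \(\xi_0,\dots,\xi_{n-1}\) are supported on
\(S_0\), then \(\xi_0,\dots,\xi_n\) are the coroots of the inversions of the
reduced product \(v_{n+1}\) at the positions \((X,0),\dots,(X,-n)\). In
particular they are positive and distinct. If all \(\xi_n\) were supported on
\(S_0\), then \eqref{eq:xn} would give \(\ell(x_n)\geq n\) for all \(n\), contrary
to Proposition~\ref{prop:pairs}(1). So there is a first \(\xi_n\) not supported
on \(S_0\). It pairs positively with \(\lambda\), and the earlier ones pair to
zero.
\end{proof}

\subsection{Projectivity of the quotient by the Borel subgroup}

\begin{proposition}\label{prop:Y}
Let \(q\) be sufficiently large, and let \(D\subseteq V\). The \(B\)-orbits in
\(P_D\) are the points of a normal projective variety \(\oY_D\) with the
following properties.
\begin{enumerate}
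\item The image \(\YY_D\) of \(P_D^\circ\) is affine and open, and it receives a
finite surjective morphism from \(\mathbb A^{|D|}\).
\item Each character \(\mu\) defines a \(\QQ\)-line bundle \(\LL_\mu\) such that,
for sufficiently divisible \(n\), the sections of \(\LL_\mu^n\) are the regular
functions of weight \(n\mu\). The bundle \(\LL_\omega\) is ample.
\end{enumerate}
\end{proposition}

\begin{proof}
Put \(E=P/M\) and \(H=B/M\). These are linear algebraic groups independent of
\(q\). By Lemma~\ref{lem:truncate}, the \(B\)-orbits in \(P\) correspond to the
orbits of the algebraic action
\[
 h\star e=\psi(h)\,e\,F(h)^{-1}
\]
of \(H\) on \(E\). Let \(E_D\) and \(E_D^\circ\) be the images of \(P_D\) and
\(P_D^\circ\).

Fix a closed embedding \(E\subseteq GL_n\) over \(\FF_p\). Let
\(\Omega\supseteq\FF\) be an algebraically closed field with a nonarchimedean
absolute value and valuation ring \(\OO\). For \(e\in E(\Omega)\), let \(\|e\|\)
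be the logarithm of the largest absolute value of an entry of \(e\) or
\(e^{-1}\). Then \(\|e\|\geq0\), with equality exactly on \(E(\OO)\), and
\(\|e\|\) is unchanged by multiplication by \(E(\OO)\) on either side. Moreover,
\[
 \|F(h)\|=q\|h\|,\qquad \|\psi(h)\|\leq c\|h\|,
\]
where \(c\) is independent of \(q\) and \(\Omega\). We take \(q>c\).

\medskip\noindent\textbf{Step 1: Existence of the quotient.}
If \(e\) and \(h\star e\) lie in \(E(\OO)\), then
\(q\|h\|=\|\psi(h)\|\leq c\|h\|\), so \(h\in H(\OO)\). By the valuative
criterion, the affine morphism \(H\times E\to E\times E\) given by the action is
finite. Thus the smooth stack \([E_D/H]\) has finite diagonal. By \cite{KM}, it
has a coarse space \(\oY_D\), which is a separated normal algebraic space of
finite type. A positive power of any line bundle on the stack descends to
\(\oY_D\). This defines the \(\LL_\mu\).

\medskip\noindent\textbf{Step 2: Properness.}
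Let \(e\in E_D(\Omega)\). Since \(E_D/H\) is projective, we can write \(e=e_0b\)
with \(e_0\in E_D(\OO)\) and \(b\in H(\Omega)\). For \(h=F^{-1}(b)\) we get
\(h\star e=\psi(h)e_0\), and hence \(\|h\star e\|\leq(c/q)\|e\|\). By iteration,
there are \(h_j\in H(\Omega)\) with \(\|h_j\star e\|\to0\).

Let \(\Omega'\) be a nonprincipal ultrapower of \(\Omega\). The classes of
sequences \((a_j)\) for which the ultralimit of \(|a_j|\) is at most \(1\) form a
valuation ring \(\OO'\) of \(\Omega'\), and \(\OO'\cap\Omega=\OO\). The element
\((h_j)\star e\) lies in \(E_D(\OO')\). The valuative criterion now shows that
\(\oY_D\) is proper.

\medskip\noindent\textbf{Step 3: The open stratum.}
Put \(U_D=\prod_{X\in D}U_{\alpha_X}\cong\mathbb A^{|D|}\), so that
\(E_D^\circ=U_D\dot s_DH\cong U_D\times H\). Let \(\zeta(h,e)\) be the
\(H\)-coordinate of \(\psi(h)e\). It is polynomial on \(H\times E_D^\circ\) and
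independent of \(q\). After enlarging \(c\), we have
\(\|\zeta(h,e)\|\leq c\|h\|\) for \(e\in E_D^\circ(\OO)\). If in addition
\(h\star e\in U_D\dot s_D\), then \(F(h)=\zeta(h,e)\), and so \(\|h\|=0\).

It follows that the action map \(H\times U_D\dot s_D\to E_D^\circ\) is finite. By
dimension it is surjective. Hence \(U_D\to\YY_D\) is finite and surjective. In
particular, \(\YY_D\) contains no complete subspace of positive dimension.

\medskip\noindent\textbf{Step 4: Ampleness.}
Let \(Z\subseteq\oY_D\) be closed and irreducible of positive dimension. It is
the finite image of some irreducible closed \(Z'\subseteq\oY_{D'}\) that meets
\(\YY_{D'}\), where \(D'\subseteq D\). By Step~3, \(Z'\) also meets the complement
of \(\YY_{D'}\). The section of a power of \(\LL_\omega\) given by
Lemma~\ref{lem:hasse} therefore cuts out a nonzero effective divisor on \(Z'\).
Induction on dimension gives \(\LL_\omega^{\dim Z}\cdot Z>0\).

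The Nakai--Moishezon criterion for proper algebraic spaces
\cite[Theorem~3.11]{Ko} shows that \(\LL_\omega\) is ample. Finally, \(\YY_D\) is
affine because it is the complement of an ample divisor.
\end{proof}

We fix \(q\) such that Lemma~\ref{lem:hasse} and Proposition~\ref{prop:Y} hold.

\section{Normal forms for isogeny classes}\label{sec:normal}

In this section we show that every isogeny class meeting \(P\) meets
\(P_D^\circ\) for exactly one admissible \(D\). We first check that isogeny is a
proper relation on \(P\).

\begin{lemma}\label{lem:proper}
The set \(\{(g,hB)\in P\times Q/B\mid h^{-1}\cdot g\in P\}\) is a closed subset
of \(P\times\overline{Bz_0B}/B\). In particular, it is proper over \(P\).
\end{lemma}

\begin{proof}
Let \(h\in BzB\), and suppose that \(g\) and \(g'=h^{-1}\cdot g\) lie in \(P\).
The equation \(h=g^{-1}\Psi(h)g'\) gives \(z\leq s_V*\psi(z)*s_V\). Hence
\(z\leq\Theta(z)\leq\dots\leq\Theta^m(z)\leq z_0\). The defining condition says
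that \(\Psi(h)P=ghP\), which is closed.
\end{proof}

We use the building \(G/B\), whose Weyl distance is defined by
\(\delta(gB,g'B)=w\) when \(g^{-1}g'\in BwB\). The following facts are standard;
see \cite[Chapter~5]{AB} and \cite[Chapter~21]{MPW}. Write \([C,C']\) for the
set of chambers on minimal galleries from \(C\) to \(C'\). A chamber in this set
is determined by its distance from \(C\). When all the distances are fixed, it
depends algebraically on \((C,C')\).

Let \(\RR\) be a residue of type \(J\), and let \(C'\in\RR\). The projection onto
\(\RR\) satisfies
\[
 \delta(C,\pr_\RR C)=\delta(C,C')^J,\qquad
 \delta(\pr_\RR C,C')=\delta(C,C')_J,
\]
and
\begin{equation}\label{eq:between}
 C\in[C',C'']\quad\Longrightarrow\quad \pr_\RR C\in[C',\pr_\RR C''].
\end{equation}
The projection of a residue is a residue. If the two have the same rank, they
are \emph{parallel}: the projection is an isomorphism between them, the distance
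from a chamber to its image is constant, and this distance conjugates one type
to the other.

\begin{proposition}\label{prop:normal}
One can assign to each \(g\in P\) an admissible set \(D(g)\) such that the
following statements hold.
\begin{enumerate}
\item The set \(D(g)\) depends only on the isogeny class of \(g\), and \(g\) is
isogenous to an element of \(P_{D(g)}^\circ\).
\item If \(g\in P_D\), then \(|D(g)|\leq|D|\). If \(D\) is admissible and
\(g\in P_D^\circ\), then \(D(g)=D\).
\item Let \(D\) be admissible. There are a finite \'etale cover of \(P_D^\circ\),
of some degree \(d\geq1\), and a morphism from this cover to \(Q/B\), with the
following property. Let \(\Sigma(g)\) be the resulting multiset of \(d\) chambers
over \(g\). Then \(h^{-1}\cdot g\in P_D^\circ\) for all \(hB\in\Sigma(g)\), and
\(\Sigma(h'\cdot g)=h'\Sigma(g)\) whenever \(h'\in Q\) and
\(g,h'\cdot g\in P_D^\circ\).
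\end{enumerate}
\end{proposition}

\begin{proof}
Let \(\RR=Q/B\), a residue of type \(S_0\). For \(g\in P\), define
\[
 \gamma\colon\RR\longrightarrow G/B,\quad hB\longmapsto g^{-1}\Psi(h)B,
 \qquad\text{and}\qquad \rho=\pr_\RR\circ\gamma\colon\RR\longrightarrow\RR.
\]
The map \(\gamma\) is a bijection onto a residue of type \(S_1\), and
\(\delta(\gamma C,\gamma C')=\psi(\delta(C,C'))\). For \(C=hB\), the distance
\(\delta(\gamma C,C)\) is the Bruhat double coset of \(h^{-1}\cdot g\). Replacing
\(g\) by \(h\cdot g\) conjugates \(\gamma\) and \(\rho\) by \(h\).

\medskip\noindent\textbf{Step 1: Fixed chambers.}
The sets \(\rho^n(\RR)\) form a decreasing sequence of residues. They stabilize
at a residue \(\RR_\infty\), of type \(K\) say. Since
\(\delta(B,\rho C)\leq\Theta(\delta(B,C))\), inequality \eqref{eq:bound} shows
that \(\RR_\infty\) is bounded. So \(W_K\) is finite, and \(\RR_\infty\) is the
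flag variety of a reductive group.

The residues \(\gamma\RR_\infty\) and \(\RR_\infty\) are parallel. Hence
\[
 u=u(g):=\delta(\gamma C,\rho C)\in W^{S_0}
\]
is independent of \(C\in\RR_\infty\), and \(u^{-1}\psi(K)u=K\). The element
\(u(g)\) is an isogeny invariant. On \(\RR_\infty\), the inverse of \(\rho\) is
Frobenius composed with an algebraic isomorphism. By Lang's theorem, \(\rho\) has
a fixed chamber.

Any \(K'\subseteq S_0\) with \(u^{-1}\psi(K')u=K'\) gives a residue through a
fixed chamber that \(\rho\) maps onto itself. So \(K\) is the largest such subset,
and depends only on \(u\).

\medskip\noindent\textbf{Step 2: From a fixed chamber to a normal form.}
Let \(g\in P_D\), where \(D\) is arbitrary. Let \(C_0\) be a fixed chamber, and put
\(x=\delta(C_0,B)\). Computing \(\delta(\gamma C_0,B)\) through \(C_0\) and through
\(\gamma B\) gives \(ux\in\psi(x)W_D\). Hence \(\ell(u)\leq|D|\) and
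\((ux)^V\leq\psi(x)\).

Proposition~\ref{prop:pairs}(2) now gives a sequence \((y_n)\) and a sorted pair
\((u,y)\). Let \(D(g)\) be its type. This set is admissible, depends only on \(u\),
and has \(\ell(u)\leq|D|\) elements.

We define chambers \(C_n\in\RR\) with \(\delta(C_0,C_n)=y_n\). Given \(C_n\), we
have \(\delta(\gamma C_0,C_n)=uy_n\). The chamber of \([\gamma C_0,C_n]\) at
distance \((uy_n)^V=\psi(y_{n+1})\) from \(\gamma C_0\) lies in \(\gamma\RR\), and
we call it \(\gamma C_{n+1}\).

To see that \((C_n)\) is eventually constant, put \(Z_0=C_0\) and
\(\gamma Z_{n+1}=\pr_{\gamma\RR}Z_n\). Since \(C_0=\pr_\RR(\gamma C_0)\), we have
\([C_0,Z_n]\subseteq[\gamma C_0,Z_n]\). Applying \eqref{eq:between} to the residue
\(\gamma\RR\), we obtain by induction
\[
 C_n\in[C_0,Z_n],\qquad Z_n\in[C_0,Z_{n+1}].
\]
Thus \(C_n\) and \(C_{n+1}\) both lie in \([C_0,Z_{n+1}]\), and they coincide once
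\(y_n=y_{n+1}\). The limit \(C_\infty\) satisfies
\(\delta(\gamma C_\infty,C_\infty)=s_{D(g)}\). This proves (1) and the first
assertion of (2).

\medskip\noindent\textbf{Step 3: The invariant on an admissible stratum.}
Let \(D\) be admissible, let \(g\in P_D^\circ\), and let \((x_n)\) be as in
Proposition~\ref{prop:pairs}(1). Put \(B_n=\rho^n(B)\). We claim that
\[
 \delta(B_n,B)=x_n,\qquad B_n\in[B_{n+1},B].
\]
Suppose that \(\delta(B_n,B)=x_n\). Since \(\psi(x_n)\in W^V\), we get
\(\delta(\gamma B_n,B)=\psi(x_n)s_D\) and \(\gamma B\in[\gamma B_n,B]\). Projecting
to \(\RR\) gives \(\delta(B_{n+1},B)=x_{n+1}\). If \(B_{n-1}\in[B_n,B]\), then
\(\gamma B_{n-1}\in[\gamma B_n,B]\), and \eqref{eq:between} gives
\(B_n\in[B_{n+1},B]\). The claim follows by induction.

Choose \(n\) with \(x_n=x_{n+1}\). Then \(B_n\) is a fixed chamber, and
\((u(g),x_n)\) is a sorted pair of type \(D\). Proposition~\ref{prop:pairs}(3)
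gives \(D(g)=D\), which completes (2). Note that \(u=u(g)\) is constant on
\(P_D^\circ\). Also, \(g\mapsto B_n\) is a morphism on \(P_D^\circ\), because all the
distances above are constant.

\medskip\noindent\textbf{Step 4: Fixed chambers in families.}
We show that the pairs \((g,C_0)\), with \(g\in P_D^\circ\) and \(C_0\) fixed by
\(\rho\), form a finite \'etale cover of \(P_D^\circ\). Locally on \(P_D^\circ\),
choose a morphism \(g\mapsto h\) with \(hB=B_n\). Replace \(g\) by
\(g_1=h^{-1}\cdot g\in BuB\). Then \(\RR_\infty=P_K/B\).

Write \(g_1=b\dot ub'\), and let \(\bar b\) be the image of \(b\) in \(L_{\psi K}\).
For \(a\in L_K\) we have
\[
 \rho(aB)=b'^{-1}\dot u^{-1}\bar b^{-1}\Psi(a)\dot uB.
\]
Thus the fixed chambers are the solutions of \(C=F(\phi(g_1,C))\), where
\(\phi(g_1,-)\) is an algebraic family of automorphisms of \(P_K/B\). Since \(F\)
has zero differential, this locus is \'etale over \(BuB\). It is also proper and
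has nonempty fibers. Its degree \(d\) is constant because \(BuB\) is connected.

Let \(\Sigma(g)\) be the multiset of the chambers \(C_\infty\) that Step~2 produces
from the \(d\) fixed chambers. The distances in Step~2 depend only on \(u\), so
\((g,C_0)\mapsto C_\infty\) is a morphism. The construction uses only \(\gamma\), so
it is equivariant. This proves (3).
\end{proof}

\section{The contraction and the proof of the main theorems}
\label{sec:contraction}

\subsection{Invariant sections separate isogeny classes}

Put \(P_{\leq i}=\{g\in P\mid |D(g)|\leq i\}\). By
Proposition~\ref{prop:normal}, this set consists of the elements of \(P\) that are
isogenous to an element of some \(P_D\) with \(|D|\leq i\). It is closed by
Lemma~\ref{lem:proper}. Moreover, \(\partial P_D\subseteq P_{\leq|D|-1}\).

\begin{definition}
A \emph{form of degree} \(n\) on a \(B\)-stable subvariety \(Z\subseteq P\) is a
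regular function \(f\) on \(Z\) such that \(f(h\cdot g)=\lambda(h)^{-n}f(g)\)
whenever \(h\in Q\) and \(g,h\cdot g\in Z\).
\end{definition}

Let \(D\) be admissible, and let \(f\) be a regular function of weight \(n\lambda\)
on \(P_D\). For \(g\in P_D^\circ\), define
\[
 \Nm f(g)=\prod_{hB\in\Sigma(g)}\lambda(h)^{-n}f(h^{-1}\cdot g).
\]
Each factor depends only on the coset \(hB\). By
Proposition~\ref{prop:normal}(3), \(\Nm f\) is a form of degree \(nd\) on
\(P_D^\circ\).

\begin{lemma}\label{lem:norm}
If the restriction of \(f\) to \(\partial P_D\) is a form, then \(\Nm f\) extends to
a form on \(P_D\) that equals \(f^d\) on \(\partial P_D\).
\end{lemma}

\begin{proof}
Consider the tuples \((g,h_1B,\dots,h_dB)\), where \(g\in P_D^\circ\) and the
\(h_jB\) run through \(\Sigma(g)\) in some order. Let \(Z\) be their closure in
\(P_D\times(\overline{Bz_0B}/B)^d\). It is proper and surjective over \(P_D\), and
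taking the closure adds no points over \(P_D^\circ\). On \(Z\) we have
\(h_j^{-1}\cdot g\in P_D\), so
\(\prod_j\lambda(h_j)^{-n}f(h_j^{-1}\cdot g)\) is a regular function.

Over \(P_D^\circ\), this function is \(\Nm f(g)\). If \(g\in\partial P_D\), then
\(|D(g)|<|D|\), so every \(h_j^{-1}\cdot g\) lies in \(\partial P_D\). Each factor
then equals \(f(g)\). By (D), the extension is regular. It is a form because no
element of \(P_D^\circ\) is isogenous to an element of \(\partial P_D\).
\end{proof}

\begin{proposition}\label{prop:separate}
The forms of positive degree on \(P_{\leq i}\) have no common zero. If
\(g,g'\in P_{\leq i}\) are not isogenous, one of these forms vanishes at \(g\) and
not at \(g'\).
\end{proposition}

\begin{proof}
We induct on \(i\), starting from \(P_{\leq-1}=\varnothing\). In this proof, \(D\)
ranges over the admissible sets with \(i\) elements.

\medskip\noindent\textbf{Step 1: Gluing.}
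Suppose that we are given forms of one degree on \(P_{\leq i-1}\) and on each
\(P_D\), which agree on the \(\partial P_D\). By (D) and
Proposition~\ref{prop:normal}(2), they define a form \(f\) on
\(Z=P_{\leq i-1}\cup\bigcup_DP_D\).

Extend \(f\) to \(P_{\leq i}\) by \(f(g)=\lambda(h)^{-n}f(h^{-1}\cdot g)\), where
\(h^{-1}\cdot g\in Z\). The pairs \((g,hB)\) with this property form a proper
surjective cover of \(P_{\leq i}\), by Lemma~\ref{lem:proper}. By (D), the
extension is regular, and so is a form.

\medskip\noindent\textbf{Step 2: A power of every form on \(P_{\leq i-1}\) extends.}
Fix \(D\), and put \(\partial=\oY_D\setminus\YY_D\). Let \(\LL\) be a power of
\(\LL_\lambda\) that is a line bundle and has a section \(s\) with zero set
\(\partial\); it exists by Lemma~\ref{lem:hasse}. The section \(s\) shows that
\(\LL\) has nonnegative degree on curves not contained in \(\partial\). The
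induction hypothesis shows the same for curves in \(\partial\). Thus \(\LL\) is
nef.

By Fujita's vanishing theorem \cite{Fu}, there is a power \(\mathcal A\) of the
ample bundle \(\LL_\omega\) such that
\(H^1(\oY_D,\mathcal A\otimes\mathcal N)=0\) for every nef line bundle
\(\mathcal N\). By Lemma~\ref{lem:hasse}, we may assume that \(\mathcal A\) has a
section \(a\) with zero set \(\partial\). For large \(n_0\), the quotient
\(s^{n_0}/a\) is a section of \(\LL^{n_0}\otimes\mathcal A^{-1}\) whose zero scheme
\(\Delta\) has support \(\partial\). For \(n\geq n_0\),
\[
 H^1\bigl(\oY_D,\LL^n(-\Delta)\bigr)
 =H^1\bigl(\oY_D,\mathcal A\otimes\LL^{n-n_0}\bigr)=0.
\]
So every section of \(\LL^n\) on \(\Delta\) extends to \(\oY_D\).

Let \(f\) be a form of positive degree on \(P_{\leq i-1}\). A power of \(f\) gives a
section of a power of \(\LL\) on \(\partial\). A further \(p\)-power lifts to the
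thickening \(\Delta\), and hence to \(\oY_D\). By Lemma~\ref{lem:norm}, a power of
\(f|_{\partial P_D}\) therefore extends to a form on \(P_D\). Taking a common power
over all \(D\) and applying Step~1 proves the assertion.

\medskip\noindent\textbf{Step 3: Separation.}
Fix \(D\), and let \(\phi\) be a regular function on \(\YY_D\). For large \(n\), the
section \(s^n\phi\) extends by zero to \(\oY_D\). By Lemma~\ref{lem:norm} and
Step~1, \(\Nm(s^n\phi)\) extends to a form \(e_\phi\) on \(P_{\leq i}\) that vanishes
wherever \(D(g)\neq D\).

The form \(e_1\) is nonzero wherever \(D(g)=D\). Together with Step~2, this shows
that the forms have no common zero. For the second assertion there are three
cases.

Suppose first that \(D(g')=D\). If \(D(g)\neq D\), use \(e_1\). If \(D(g)=D\), we may
assume that \(g,g'\in P_D^\circ\). The multisets \(\Sigma(g)\) and \(\Sigma(g')\) give
disjoint finite subsets of the affine variety \(\YY_D\). Choose \(\phi\) equal to
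\(0\) on the first and \(1\) on the second, and use \(e_\phi\).

If \(g,g'\in P_{\leq i-1}\), use the induction hypothesis and Step~2.

Finally, suppose that \(g'\in P_{\leq i-1}\) and \(D(g)=D\). Choose a form \(f\) of
positive degree with \(f(g')\neq0\). Take powers of \(f\) and \(e_1\) of equal
degree, and subtract from the first a scalar multiple of the second so that the
difference vanishes at \(g\).
\end{proof}

\subsection{Cohomology of the strata}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A finite family of forms of one degree on \(P=P_{\leq N}\), without common zero,
defines a morphism from \(\oY_V\) to a projective space. This morphism is constant
on isogeny classes. By Proposition~\ref{prop:separate}, such morphisms separate
any two isogeny classes. By noetherianity of \(\oY_V\times\oY_V\), finitely many
of them suffice. Their Segre product is a morphism \(\pi\) whose fibers are
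exactly the isogeny classes. Let \(\XX\) be its image, an irreducible projective
variety. For admissible \(D\), let \(\XX_D\) be the image of \(\YY_D\).

(1) By Proposition~\ref{prop:normal}, the \(\XX_D\) partition \(\XX\). The union
\(\XX_{\leq i}\) of those with \(|D|\leq i\) is also the union of the images of the
corresponding \(\oY_D\), so it is closed. Each \(\XX_D\) with \(|D|=i\) is the image
of \(\oY_D\) with \(\XX_{\leq i-1}\) removed. It is therefore open and closed in
\(\XX_{\leq i}\setminus\XX_{\leq i-1}\).

(2) The preimage of \(\XX_D\) in \(\oY_D\) is \(\YY_D\). So \(\YY_D\to\XX_D\) is proper,
and it is finite because \(\YY_D\) is affine. With Proposition~\ref{prop:Y}(1), we
obtain finite surjections
\[
 \mathbb A^{|D|}\longrightarrow\YY_D\longrightarrow\XX_D.
\]
After a Frobenius twist of the target, they are morphisms in the usual sense.
Since \(V\) is admissible, \(\dim\XX=N\). Pullback along the first map is injective
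on \(H_c^*(-,\QQ_l)\), because \(\YY_D\) is normal and so there is a trace map.

For the second map, consider the morphism \(\YY_D\to\Sym^d\YY_D\) that sends \(g\) to
the multiset of the points \(h^{-1}\cdot g\) with \(hB\in\Sigma(g)\). It is constant
on isogeny classes, so by (D) it descends to \(\XX_D\). Put
\[
 Z=\XX_D\times_{\Sym^d\YY_D}(\YY_D)^d.
\]
Up to a universal homeomorphism, \(\XX_D\) is the quotient of \(Z\) by the symmetric
group. Hence \(H_c^*(\XX_D)\to H_c^*(Z)\) is injective. The map \(Z\to\XX_D\) factors
through \(\YY_D\) by the first coordinate, so \(H_c^*(\XX_D)\to H_c^*(\YY_D)\) is also
injective.

Thus \(H_c^*(\XX_D)\) embeds in \(H_c^*(\mathbb A^{|D|})\). The latter is
one-dimensional and \(H_c^{2|D|}(\XX_D)\neq0\), so the embedding is an isomorphism.

(3) All the varieties and maps are defined over some finite field. The long exact
sequences for the filtration \((\XX_{\leq i})\) show that the odd cohomology of
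\(\XX\) vanishes, and that
\[
 H^{2i}(\XX,\QQ_l)\cong\bigoplus_{|D|=i}H_c^{2i}(\XX_D,\QQ_l)
 \cong\QQ_l(-i)^{\oplus b_i(A)}.
\]
In particular, the cohomology of \(\XX\) is pure.

(4) For a projective variety over a finite field, the kernel of the map from
ordinary to intersection cohomology in degree \(n\) is the part of weight less than
\(n\) \cite[Section~2]{BE}. By (3), the map \(H^*(\XX)\to IH^*(\XX)\) is therefore
injective. It commutes with multiplication by \(\eta\). The hard Lefschetz theorem
for intersection cohomology shows that \(\eta^{j-i}\) is injective on
\(IH^{2i}(\XX)\) for \(j-i\leq N-2i\). Hence it is injective on \(H^{2i}(\XX)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The inequalities follow from Theorem~\ref{thm:B}(3),(4). For submodule-closed
subcategories, apply them to \(A^{\rm op}\) and use the duality \(\Hom_k(-,k)\).
\end{proof}

\end{document}
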